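\documentclass[oneside,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\title{Finite resolutions of $K(n)$-local spectra by $BP\langle n\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
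\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We prove that the connective cover of the $K(n)$-local sphere lies in the thick subcategory generated by the $p$-completion of $BP\langle n\rangle$, at every height and every prime. When $p-1$ does not divide $n$, the model $(\tau_{\geq 0}E_n)^{h\G_n}$ has a finite resolution by finite wedges of suspensions of $BP\langle n\rangle$. At large primes, an invertible $K(n)$-local spectrum is of finite type if and only if its connective cover is finitely built from $BP\langle n\rangle$.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-complete spectrum is \emph{of finite type} if each of its homotopy groups is a finitely generated $\Zp$-module. Hovey and Strickland asked whether the $K(n)$-local sphere is of finite type \cite[Problem~16.2]{HS}, and this was recently proved in \cite{OAI1}. The property is not formal. At height $2$ and $p\geq 5$ it fails for most invertible spectra \cite[Section~15]{HS}, and Li \cite{Li} showed that it depends on the digits of a $p$-adic weight.

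At height $1$ and odd $p$, one fact explains finite generation in all large degrees at once: up to a bounded error, the connective cover of $L_{K(1)}S^0$ is the fiber of a self-map of the Adams summand $BP\langle 1\rangle$. Let $B$ be the $p$-completion of $BP\langle n\rangle$, so that $\pi_*B=\Zp[v_1,\dots,v_n]$. Write $\Thick(B)$ for the class of spectra obtained from $B$ by finitely many shifts, cofibers and retracts.

\begin{que}\label{question}
For which $K(n)$-local spectra $X$ of finite type does $\tau_{\geq 0}X$ lie in $\Thick(B)$? Is the sphere one of them?
\end{que}

These connective covers are fp-spectra of type at most $n$ in the sense of Mahowald and Rezk \cite{MR}. The Hahn--Wilson conjecture predicted that all such fp-spectra lie in $\Thick(B)$. It holds at height $1$ \cite{LP}, but it fails at height $2$ for large primes \cite{OAI2}, so it cannot be used to answer Question~\ref{question}. Finite resolutions are known after $K(n)$-localization \cite{GHMR, Beh, Henn}, and Lee and Pstr\k{a}gowski show that every dualizable $K(n)$-local spectrum lies in $\Thick(L_{K(n)}B)$ \cite{LP}. That statement holds for spectra of infinite type as well. For $n\geq2$ the generator $L_{K(n)}B$ is itself of infinite type, and the problem is to remove the completion.

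Let $E$ be Morava $E$-theory of height $n$ over $\mathbb{F}_{p^n}$, and let $\G$ be the extended stabilizer group.

\begin{defn}
For a $K(n)$-local spectrum $X$, put
\[
E_2^{s,t}(X)=\pi^s\pi_tL_{K(n)}(E^{\wedge\bullet+1}\wedge X),
\qquad
j(X)=\Tot\,\tau_{\geq0}L_{K(n)}(E^{\wedge\bullet+1}\wedge X).
\]
We write $j_n$ for the $E_\infty$-ring $j(L_{K(n)}S^0)=(\tau_{\geq0}E)^{h\G}$, and we set $\kappa=\sum_{i=1}^n(p^i-1)$.
\end{defn}

The map $j(X)\to X$ is an isomorphism on $\pi_k$ for $k\geq0$, and so it is a $K(n)$-localization. If $X$ is dualizable, then $E_2^{s,t}(X)=H^s(\G,E_tX)$ \cite{DH, BH}. Our main result answers Question~\ref{question} for the sphere.

\begin{thm*}[Theorem~\ref{thm:sphere}]
For every prime $p$, every $n\geq1$ and every finite spectrum $Z$,
\[
\tau_{\geq0}L_{K(n)}Z\in\Thick(B).
\]
If $p-1$ does not divide $n$, then $j_n$ has a finite resolution
\[
F^{1-n}\longrightarrow F^{2-n}\longrightarrow\cdots\longrightarrow F^{n^2}
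\]
in which each $F^s$ is a finite, possibly empty, wedge of spectra $\Sigma^{2a}B$ with $0\leq a<\kappa$. Moreover $H^s(\G,E_t)\cong H^s(\pi_tF^\bullet)$ for all $s$ and all $t\geq0$.
\end{thm*}

Here a \emph{resolution} $F^\bullet$ of $Y$ is a tower $Y=Y_{s_0}\leftarrow Y_{s_0+1}\leftarrow\cdots$ with zero limit, together with cofiber sequences $Y_{s+1}\to Y_s\to\Sigma^{-s}F^s$. It is \emph{finite} if $Y_s=0$ for large $s$. Thus finitely many matrices of $BP\langle n\rangle$-operations compute the cohomology of $\G$ in every nonnegative internal degree. At height $2$ and $p\geq5$, twelve copies of $BP\langle2\rangle$ suffice; we list them in Section~\ref{sec:examples}.

The theorem comes from a general criterion, whose hypothesis holds for the sphere by \cite{OAI1}.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $X$ be $K(n)$-local, and suppose that $E_2^{s,t}(X)$ is finitely generated over $\Zp$ for all $s$ and $0\leq t<2\kappa$. Then $\tau_{\geq0}X\in\Thick(B)$, and $j(X)$ has a resolution by finite wedges of the spectra $\Sigma^{2a}B$ with $0\leq a<\kappa$.
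\end{thm*}

For invertible spectra this gives a structural meaning to the finite type condition studied in \cite{Li}.

\begin{thm*}[Theorem~\ref{thm:pic}]
Let $p$ be odd with $2p-2>n^2$. An invertible $K(n)$-local spectrum $X$ is of finite type if and only if $\tau_{\geq0}X\in\Thick(B)$.
\end{thm*}

\begin{rem}
The proof covers the stack of formal groups of height at most $n$ in characteristic $p$ by the weighted projective space with coordinates $v_1,\dots,v_n$. At height $2$ this cover is used in \cite{OAI2}. On projective space, the truncated Koszul complexes form Beilinson's collection dual to the line bundles \cite{Bei}. The main point of this paper is that on the stack of formal groups they still behave like the simple objects of an abelian category (Theorem~\ref{thm:simple}). The twists of $BP\langle n\rangle$ are their injective hulls, and our resolution is a minimal injective resolution. The formal part of this argument is in the spirit of \cite{KN}. The estimate on cooperations behind it, Proposition~\ref{prop:good}, is a relative of Lee's vanishing line for $BP\langle n\rangle$-operations at odd primes \cite{Lee}; we prove it directly at all primes.
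\end{rem}

In Section~\ref{sec:filtered} we lift $X$ and $B$ to filtered spectra and construct the truncated Koszul complexes $S_a$. In Section~\ref{sec:reduction} we reduce the construction of resolutions to a statement about $\Ext^s(S_a,S_b)$ for $s\leq0$. In Section~\ref{sec:computation} we compute these groups and prove the criterion. Section~\ref{sec:examples} applies it to the sphere, to invertible spectra and to $L_nS^0$.

Throughout, $p$ is any prime, $n\geq1$, and spectra are $p$-local. Group cohomology is continuous, and $E_*X=\pi_*L_{K(n)}(E\wedge X)$. The $v_i$ are any polynomial generators of $BP_*$. The spectrum $BP\langle n\rangle$ is any $MU$-module with homotopy $BP_*/(v_{n+1},v_{n+2},\dots)$, where $MU_*$ acts through Quillen's map. \emph{Weight} means half the internal degree, so $v_i$ and $t_i$ have weight $p^i-1$.

\section{Filtered spectra and formal groups of height at most $n$}\label{sec:filtered}

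For a spectrum $Y$, let $W(Y)$ be the filtered spectrum with $W(Y)^w=\tau_{\geq2w}Y$. The functor $W$ is lax symmetric monoidal. Let $\cS$ be the $\infty$-category of filtered modules over
\[
\one=\Tot\,W(MU^{\wedge\bullet+1}).
\]
For $\bY\in\cS$ we put
\[
\bY(a)^w=\Sigma^{-2a}\bY^{w+a},\qquad H^{s,w}(\bY)=\pi_{2w-s}\bY^w,\qquad |\bY|=\colim_{w\to-\infty}\bY^w .
\]
The structure maps give $\tau\colon\Sigma^2\bY(1)\to\bY$, and we write $\overline{\bY}=\bY/(\tau,p)$. We call $\bY$ \emph{complete} if every $\bY^w$ is $p$-complete and $\lim_w\bY^w=0$. Mapping spectra are denoted by $\hom$, and $[i]$ means $\Sigma^i$.

We use the standard identification of $\one/\tau$-modules with stable even $MU_*MU$-comodules \cite{Pst}, \cite{GIKR}, \cite[Appendix~C]{BHS}. Modulo $p$ it reads as follows. Let $\cM_{fg}$ be the stack of formal groups over $\Fp$. The object $\cO=\overline{\one}$ is a commutative algebra. Its category of modules $\cD$ is, as a symmetric monoidal $\infty$-category, the Ind-completion of the thick subcategory of $D(\cM_{fg})$ generated by the line bundles $\cO(w)=\omega^{w}$. Base change along $\one\to W(MU)$ corresponds to pullback from $\cM_{fg}$ to $MU_*/p$.

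Let $V\in\cD$ be the comodule $BP_*/(p,v_1,\dots,v_n)$. We call $M\in\cD$ \emph{local} if $V\otimes M=0$, and we call $\bY\in\cS$ local if $\overline{\bY}$ is. Since $V$ is a finite complex, local objects are closed under limits and colimits. Let $\cL\subset\cD$ be the subcategory of local objects, and let $L\colon\cD\to\cL$ be the left adjoint of the inclusion. Let $\cM\subset\cM_{fg}$ be the open substack of height at most $n$.

\begin{lem}\label{lem:loc}
For compact $P\in\cD$ we have $H^{s,w}(LP)=H^s(\cM,P(w))$.
\end{lem}

\begin{proof}
Let $\cO'\in\cD$ represent the functor $Q\mapsto R\Gamma(\cM,Q^\vee)$ on compact objects. Then $P\otimes\cO'$ is local, because $V$ vanishes on $\cM$. The sequence $v_1,\dots,v_n$ is regular on $BP_*/p$. Hence the fiber of $\cO\to\cO'$ represents derived maps to $BP_*/(p,v_1^\infty,\dots,v_n^\infty)[-n]$.

This comodule is the union of the finitely presented subcomodules killed by the powers of $(v_1,\dots,v_n)$. By Landweber's filtration theorem \cite{Lan}, each of these is a finite extension of twists of $BP_*/(p,v_1,\dots,v_m)$ with $m\geq n$. Comodule cohomology commutes with filtered colimits. So the fiber of $P\to P\otimes\cO'$ lies in the localizing subcategory generated by the twists of $V$. As $V^\vee\simeq V(\kappa)[-n]$, it has no maps to local objects. Therefore $LP=P\otimes\cO'$.
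\end{proof}

\begin{lem}\label{lem:W}
Let $Y$ be a $p$-complete $MU$-module on which $v_i$ acts invertibly for some $1\leq i\leq n$. Then $W(Y)$ is complete and local.
\end{lem}

\begin{proof}
Truncations of $p$-complete spectra are $p$-complete, and $\lim_w\tau_{\geq2w}Y=0$. The $W(MU)$-module $V\otimes_{\one}W(MU)$ has homotopy $MU_*/(p,v_1,\dots,v_n)$, so it vanishes when $v_i$ is inverted. Since $v_i$ acts invertibly on $W(Y)$, we get $V\otimes_{\one}W(Y)=0$.
\end{proof}

Let $X$ be $K(n)$-local. For a nonempty finite set $A\subset\mathbb{N}$, put $X_A=L_{K(n)}(E^{\wedge A}\wedge X)$. Choose a map of $E_1$-rings $MU\to E$ \cite{CM}. It makes $X_A$ an $MU^{\wedge A}$-module, functorially for inclusions of $A$. We can therefore define objects of $\cS$ by
\[
\bX=\lim_AW(X_A),\qquad \bX_{(N)}=\lim_{A\subset\{0,\dots,N\}}W(X_A).
\]
These limits compute $\Tot$ and $\Tot_N$ of the corresponding cosimplicial object \cite[Lemma~1.2.4.17]{HA}. In particular $\bX^0=j(X)$.

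\begin{lem}\label{lem:X}
The objects $\bX$ and $\bX_{(N)}$ are complete and local, and the following hold.
\begin{enumerate}
\item $|\bX|=X$, and $X\to|\bX_{(N)}|$ has a retraction for some $N\geq0$.
\item There are exact sequences $E_2^{s+1,2w+1}(X)\to H^{s,w}(\bX/\tau)\to E_2^{s,2w}(X)$.
\item $H^{s,w}(\overline{\bX}_{(N)})=0$ for $s>N$.
\end{enumerate}
\end{lem}

\begin{proof}
Completeness and locality follow from Lemma~\ref{lem:W}, as $v_n$ is a unit in $E_*$. By the Hopkins--Ravenel theorem, the tower $\Tot_NL_{K(n)}(E^{\wedge\bullet+1}\wedge X)$ is pro-constant with value $X$ \cite[Proposition~10.10]{Mat}. So the cofiber of $\bX^w\to X$ is a limit of $(2w-1)$-truncated spectra, and $|\bX|=X$. Realization commutes with finite limits, so $|\bX_{(N)}|$ is the $N$th stage of that tower. This proves (1). The $w$th term of $W(X_A)/\tau$ has homotopy only in degrees $2w$ and $2w+1$, which gives (2) and (3).
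\end{proof}

We next lift $B$. For $I\subset\{1,\dots,n\}$, let $v_I=\prod_{i\in I}v_i$, let $\|I\|$ be its weight, and let $\#I$ be the size of $I$. Put
\[
\bT=\lim_{I\neq\emptyset}W\bigl(B[v_I^{-1}]^\wedge_p\bigr),\qquad T=|\bT|=\lim_{I\neq\emptyset}B[v_I^{-1}]^\wedge_p .
\]
The object $\bT$ is complete and local by Lemma~\ref{lem:W}. The fiber of $B\to T$ has homotopy $\Sigma^{-n}\pi_*B/(v_1^\infty,\dots,v_n^\infty)$. So $T$ is of finite type and $\tau_{\geq0}T=B$.

Let $R=\Fp[v_1,\dots,v_n]$, let $\mathfrak m=(v_1,\dots,v_n)$, and let $U=\operatorname{Spec}R\setminus\{\mathfrak m\}$. The formal group law over $R$ defines a map
\[
f\colon[U/\mathbb{G}_m]\longrightarrow\cM .
\]
We view sheaves on the source as graded sheaves on $U$. The limit defining $\bT$ is a \v{C}ech complex, so for compact $P\in\cD$ we have
\begin{equation}\label{eq:T}
H^{s,w}(P\otimes\overline{\bT})=H^s(U,f^*P)_w .
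\end{equation}
The local cohomology $H^n_{\mathfrak m}(R)=R/(v_1^\infty,\dots,v_n^\infty)$ lies in weights at most $-\kappa$. Hence
\begin{equation}\label{eq:window}
R\Gamma(U,\cO_U)_w=R_w\qquad(w>-\kappa).
\end{equation}
By completeness, it follows that $W(B)^w\to\bT^w$ is an equivalence for $w>-\kappa$. Thus
\begin{equation}\label{eq:level}
\bT(-a)^w=\tau_{\geq2w}\Sigma^{2a}B\qquad(0\leq a<\kappa,\ w\geq0).
\end{equation}

\subsection*{Construction of $S_a$}

The comodule $V$ is obtained from $\cO$ by taking the cofibers of $v_1,\dots,v_n$ in turn. This gives it a finite filtration with one cell $\cO(-\|I\|)[\#I]$ for each $I\subset\{1,\dots,n\}$. Since $p^i-1>\sum_{k<i}(p^k-1)$, the cells are attached in order of increasing $\|I\|$. So for $0\leq a<\kappa$ there is a cofiber sequence
\[
V_{\leq a}\longrightarrow V\longrightarrow V_{>a},
\]
where $V_{\leq a}$ has the cells with $\|I\|\leq a$ and $V_{>a}$ has the others. The cells of $V_{\leq a}$ have $\#I\leq n-1$.

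\begin{defn}
For $0\leq a<\kappa$ and $M\in\cL$, put
\[
S_a=L\bigl(V_{\leq a}^\vee(-a)\bigr),\qquad \beta^s_a(M)=\Ext^s(S_a,M)=H^{s,a}(V_{\leq a}\otimes M).
\]
We write $\beta^s(M)$ for the family of $\Fp$-vector spaces $\beta^s_a(M)$, $0\leq a<\kappa$.
\end{defn}

The cell structure gives
\begin{equation}\label{eq:bound}
\dim\beta_a^s(M)\leq\sum_{\|I\|\leq a}\dim H^{s+\#I,\,a-\|I\|}(M).
\end{equation}

\begin{lem}\label{lem:gen}
The $S_a$ are compact generators of $\cL$.
\end{lem}

\begin{proof}
They are compact because $\cL$ is closed under colimits. Suppose that $\beta^*(M)=0$. Induction on $a$ gives $H^{*,a}(M)=0$ for $0\leq a<\kappa$. Now $V\otimes M=0$, and $V$ has exactly one cell with $\|I\|=0$ and exactly one with $\|I\|=\kappa$. So vanishing in $\kappa$ consecutive weights implies vanishing in the two adjacent weights. Hence $M=0$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $0\leq a,c<\kappa$. Then $\beta_a^s(\overline{\bT}(-c))=H^s(U,f^*V_{\leq a})_{a-c}$ is $\Fp$ if $s=0$ and $a=c$, and is zero otherwise. Moreover $\beta^s(\overline{\bT}(k-c))=0$ for $s>0$ and $k\geq0$.
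\end{lem}

\begin{proof}
The equality is \eqref{eq:T}. The cells of $V_{\leq a}$ involve the weights $a-c-\|I\|>-\kappa$. By \eqref{eq:window}, we are therefore computing the weight $a-c$ part of the derived tensor product $R\otimes_{BP_*/p}V_{\leq a}$. The cells of $V_{>a}$ involve negative weights, in which $R$ vanishes. So we may replace $V_{\leq a}$ by $V$, and $R\otimes_{BP_*/p}V=\Fp$. The last claim follows from \eqref{eq:T}, \eqref{eq:window} and \eqref{eq:bound}.
\end{proof}

\section{Reduction modulo $p$ and $\tau$}\label{sec:reduction}

In this section we construct resolutions from the following statement, which is proved independently as Theorem~\ref{thm:simple}:
\begin{equation}\label{eq:simple}
\Ext^s(S_a,S_b)=0\ \text{ for } s<0,\qquad
\Ext^0(S_a,S_b)=\begin{cases}\Fp,&a=b,\\0,&a\neq b.\end{cases}
\end{equation}
We will use one fact about towers repeatedly. If a tower of spectra starts at $0$ and has $d$-connective fibers, then its limit is $d$-connective and surjects on $\pi_d$ of every stage. This follows from the Milnor sequence.

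\begin{prop}\label{prop:cells}
Let $M,M'\in\cL$. Suppose that $\beta^s(M)=0$ for $s<r$ and that $\beta^s(M')=0$ for $s>m$.
\begin{enumerate}
\item $H^{s,w}(M)=0$ for all $s<r$ and all $w$.
\item $\hom(M,M')$ is $(r-m)$-connective.
\item If $r=m$, every family of linear maps $\beta^r_a(M)\to\beta^r_a(M')$ is induced by a map $M\to M'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $C_0=M$. Given $C_i$ with $\beta^s(C_i)=0$ for $s<r$, choose bases and form the evaluation map
\[
P_i=\bigoplus_a\bigoplus_{s\geq r}\beta_a^s(C_i)\otimes S_a[-s]\longrightarrow C_i .
\]
Let $C_{i+1}$ be its cofiber. The evaluation map is surjective on $\beta^*$. By \eqref{eq:simple} it is bijective on $\beta^r$, and $\beta^s(P_i)=0$ for $s<r$. So $\beta^s(C_{i+1})=0$ for $s<r$, and the construction continues.

Each map $C_i\to C_{i+1}$ is zero on $\beta^*$, so $\colim C_i=0$ by Lemma~\ref{lem:gen}. Let $M_i$ be the fiber of $M\to C_i$. Then $M_0=0$, $M_{i+1}/M_i=P_i$, and $M=\colim M_i$.

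The object $S_a$ is built from objects $L\cO(w)[-k]$ with $k\geq0$. So $H^{s,*}(S_a)=0$ for $s<0$ by Lemma~\ref{lem:loc}, and (1) follows. The tower $\hom(M_i,M')$ has the $(r-m)$-connective fibers $\hom(P_i,M')$, which proves (2). If $r=m$, every map $M_1=P_0\to M'$ therefore extends to $M$. Such maps realize any linear maps on $\beta^r(P_0)=\beta^r(M)$, which proves (3).
\end{proof}

\begin{prop}\label{prop:lift}
Let $\bY,\bY'\in\cS$ be local, with $\bY'$ complete. Suppose that $\beta^s(\overline{\bY})=0$ for $s<r$, and that $\beta^s(\overline{\bY'}(k))=0$ for all $s>m$ and $k\geq0$. Then $\hom(\bY,\bY')$ is $(r-m)$-connective. If $r=m$, every family of linear maps $\beta_a^r(\overline{\bY})\to\beta_a^r(\overline{\bY'})$ is induced by a map $\bY\to\bY'$.
\end{prop}

\begin{proof}
The object $\bY'$ is the limit of the tower $\bY'/\tau^k$, whose fibers are $\Sigma^{2k}\bY'(k)/\tau$ for $k\geq0$. Each fiber is the limit of its $p$-adic tower, whose fibers are $\Sigma^{2k}\overline{\bY'}(k)$. By Proposition~\ref{prop:cells}(2), the spectrum
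\[
\hom_{\cS}\bigl(\bY,\Sigma^{2k}\overline{\bY'}(k)\bigr)=\Sigma^{2k}\hom_{\cD}\bigl(\overline{\bY},\overline{\bY'}(k)\bigr)
\]
is $(r-m)$-connective. So $\hom(\bY,\bY')$ is $(r-m)$-connective, and it surjects on $\pi_{r-m}\hom_\cD(\overline{\bY},\overline{\bY'})$. Now apply Proposition~\ref{prop:cells}(3).
\end{proof}

\begin{cor}\label{cor:tower}
Let $\bY$ be complete and local. Suppose that $b_{s,a}=\dim\beta^s_a(\overline{\bY})$ is always finite and is zero for $s<s_0$. Then $\bY$ has a resolution $\bY=\bY_{s_0}\leftarrow\bY_{s_0+1}\leftarrow\cdots$ in $\cS$ with terms
\[
\bF^s=\bigoplus_{0\leq a<\kappa}\bT(-a)^{\oplus b_{s,a}} .
\]
For $k<s$ we have $\beta^k(\overline{\bY}_s)=0$ and $H^{k,*}(\bY_s/\tau)=0$. If $b_{k,a}=0$ for all $k\geq s$ and all $a$, then $\bY_s=0$.
\end{cor}

\begin{proof}
We construct complete local objects $\bY_s$ such that $\beta^k(\overline{\bY}_s)$ is $\beta^k(\overline{\bY})$ for $k\geq s$ and is zero for $k<s$. Suppose $\bY_s$ is given. By Lemma~\ref{lem:dual} and Proposition~\ref{prop:lift}, there is a map $\bY_s\to\Sigma^{-s}\bF^s$ that is an isomorphism on $\beta^s$. The target has $\beta^k=0$ for $k\neq s$, so the fiber $\bY_{s+1}$ has the required property.

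Proposition~\ref{prop:cells}(1) gives $H^{k,*}(\overline{\bY}_s)=0$ for $k<s$. By $p$-completeness the same holds for $\bY_s/\tau$. So $\lim_s\bY_s$ is complete and vanishes modulo $\tau$, and hence is zero. Under the last hypothesis $\overline{\bY}_s=0$ by Lemma~\ref{lem:gen}, and then $\bY_s=0$ by completeness.
\end{proof}

\section{Computation of $\Ext^s(S_a,S_b)$ for $s\leq0$}\label{sec:computation}

We prove \eqref{eq:simple} by descent along $f$. The map $f$ is flat by Landweber's criterion, applied to the rings $v_i^{-1}\mathbb{Z}_{(p)}[v_1,\dots,v_n]$ \cite{Lan, Nau}. It is surjective because all heights $1,\dots,n$ occur on $U$. It is affine, being the restriction to $\cM$ of the affine map $[\operatorname{Spec}R/\mathbb{G}_m]\to\cM_{fg}$. The flat sheaf $\cA=f^*f_*\cO_U$ is associated with the graded $R$-module
\[
R\otimes_{BP_*}BP_*BP\otimes_{BP_*}R=R[t_1,t_2,\dots]/(\rho_k:k>n),
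\]
where $\rho_k$ is the image of $\eta_R(v_k)$. Let $C$ be the Koszul complex of the $\rho_k$, $k>n$, over $R[t_1,t_2,\dots]$. By flatness of $f$, it is a resolution of $\cA$ on $U$.

After rescaling the $v_i$ by units, the formula for the right unit \cite[A2.2.5]{Rav} gives
\begin{equation}\label{eq:linear}
\rho_k\equiv r_k:=\sum_{i=1}^nv_it_{k-i}^{p^i}\pmod{\mathfrak m^2}\qquad(k>n).
\end{equation}
This congruence does not see changes of the generators by decomposables. Let $C_{\rm lin}$ be the Koszul complex of the $r_k$, and put $\cA_{\rm lin}=\cO_U[t_1,t_2,\dots]/(r_k:k>n)$. We study this linear approximation first.

\begin{defn}
A graded quasi-coherent sheaf $\cG$ on $U$ is \emph{good} if $H^s(U,\cG)_w=0$ for all $s<n-1$ and $w<0$. A flat graded sheaf $\cE$ is \emph{negative} if $\cE\otimes\cG$ is good whenever $\cG$ is good.
\end{defn}

The sheaf $\cO_U$ is good, so negative sheaves are good. A free sheaf on generators of nonnegative weight is negative. Negative sheaves are closed under tensor products, extensions and filtered colimits. If $0\to\cE\to\cE^0\to\cdots\to\cE^m\to0$ is exact and all $\cE^i$ are negative, then $\cE$ is negative.

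For a vector bundle $\cP$, let $\phi^*\cP$ be its Frobenius pullback and let $D^a\cP$ be its divided powers. Let $\overline S\cP=\operatorname{Sym}(\cP)/(\phi^*\cP)$ be the symmetric algebra modulo $p$th powers, with homogeneous parts $\overline S^a\cP$.

\begin{lem}\label{lem:trunc}
Suppose that $\Lambda^a\cP$ and $\phi^*\Lambda^a\cP$ are negative for all $a$. Then $\overline S^a\cP$ is negative for all $a$.
\end{lem}

\begin{proof}
For $a\geq1$ there is the exact Koszul sequence
\[
0\to D^a\cP\to D^{a-1}\cP\otimes\Lambda^1\cP\to\cdots\to\Lambda^a\cP\to0 .
\]
By induction, every $D^a\cP$ is negative. The natural pairing of $\overline S^a\cP$ with $\overline S^a(\cP^\vee)$ is perfect, since dual monomials pair to products of factorials of integers less than $p$. The $p$th powers of a local basis form a regular sequence in $\operatorname{Sym}(\cP^\vee)$. Dualizing their Koszul complex gives a finite exact sequence
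\[
0\to\overline S^a\cP\to D^a\cP\to D^{a-p}\cP\otimes\phi^*\Lambda^1\cP\to D^{a-2p}\cP\otimes\phi^*\Lambda^2\cP\to\cdots .
\]
All terms after $\overline S^a\cP$ are negative, so it is negative too.
\end{proof}

\begin{lem}\label{lem:lin}
On $U$, the complex $C_{\rm lin}$ is a resolution of $\cA_{\rm lin}$, and $\cA_{\rm lin}$ is negative.
\end{lem}

\begin{proof}
For $l\geq1$, let $\cF_l\subset\cO_U[t_1,t_2,\dots]$ be the free sheaf on the elements $t_i^{p^{l-i}}$, $1\leq i\leq l$. For $n<k\leq l$ it contains
\[
r_k^{p^{l-k}}=\sum_{i=1}^nv_i^{p^{l-k}}\,t_{k-i}^{p^{l-(k-i)}} .
\]
At a point of $U$, let $h$ be least with $v_h\neq0$. The last variable occurring in this element is then $t_{k-h}$. So these elements are linearly independent in every fiber. They span a free subbundle $\cG_l\subset\cF_l$, and $\cP_l=\cF_l/\cG_l$ is a vector bundle of rank $d=\min(l,n)$.

The sheaf $\cF=\bigoplus_l\cF_l$ is closed under $p$th powers. The monomials in the $t_i^{p^m}$ with exponents less than $p$ form a basis of $\cO_U[t_1,t_2,\dots]$. So the filtration of this algebra by word length in $\cF$ has associated graded $\overline S\cF$. Consequently, over any local ring of $U$ and for \emph{any} basis of $\cF$, the monomials with exponents less than $p$ form a basis compatible with the filtration. Choose a basis of $\cF$ containing all the $r_k^{p^m}$. We see that the algebra is free over the polynomial ring on the $r_k$, which proves the first claim. We also see that $\cA_{\rm lin}$ has an exhaustive increasing filtration with associated graded
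\[
\overline S\Bigl(\bigoplus_l\cP_l\Bigr)=\bigotimes_l\overline S\cP_l .
\]
By Lemma~\ref{lem:trunc}, it remains to show that $\Lambda^a\cP_l$ and $\phi^*\Lambda^a\cP_l$ are negative for $1\leq a\leq d$.

The element $t_i^{p^{l-i}}$ has weight $p^l-p^{l-i}$, and $r_k^{p^{l-k}}$ has weight $p^l-p^{l-k}$. Hence $\det\cP_l$ is free on a generator of weight
\[
\sum_{i=1}^d(p^l-p^{l-i})>(d-1)p^l .
\]
Put $b=d-a$. In the resolution
\[
0\to D^b\cG_l\to D^{b-1}\cG_l\otimes\cF_l\to\cdots\to\Lambda^b\cF_l\to\Lambda^b\cP_l\to0,
\]
all terms before $\Lambda^b\cP_l$ are free on generators of weight at most $bp^l$. Dualize it and tensor with $\det\cP_l$. The result is a finite right resolution of $\Lambda^a\cP_l=\det\cP_l\otimes(\Lambda^b\cP_l)^\vee$ by free sheaves on generators of weight greater than
\[
(d-1)p^l-bp^l=(a-1)p^l\geq0 .
\]
So $\Lambda^a\cP_l$ is negative. Frobenius pullback preserves this resolution and multiplies the weights by $p$, so $\phi^*\Lambda^a\cP_l$ is negative as well.
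\end{proof}

\begin{prop}\label{prop:good}
The sheaf $\cA^{\otimes m}$ is good for every $m\geq0$.
\end{prop}

\begin{proof}
Put $N=H^n_{\mathfrak m}(R)$. The complex $C^{\otimes m}$ consists of free $R$-modules, vanishes in negative weights, and resolves $\cA^{\otimes m}$ on $U$. The triangle $N[-n]\to R\to R\Gamma(U,\cO_U)$ therefore gives
\[
H^s(U,\cA^{\otimes m})_w=H_{n-1-s}(N\otimes_RC^{\otimes m})_w\qquad(w<0).
\]
The same formula holds for $\cA_{\rm lin}$ and $C_{\rm lin}$. By Lemma~\ref{lem:lin}, we have $H_i(N\otimes_RC_{\rm lin}^{\otimes m})_w=0$ for $i>0$ and $w<0$.

Filter $N\otimes_RC^{\otimes m}$ increasingly, placing a monomial with coefficient $v_1^{-k_1}\cdots v_n^{-k_n}$ and homological degree $i$ in filtration $k_1+\cdots+k_n-i$. By \eqref{eq:linear}, the differential preserves this filtration and the associated graded complex is $N\otimes_RC_{\rm lin}^{\otimes m}$. In each homological degree the filtration is exhaustive and bounded below. Hence $H_i(N\otimes_RC^{\otimes m})_w=0$ for $i>0$ and $w<0$.
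\end{proof}

\begin{thm}\label{thm:simple}
The objects $S_a$, $0\leq a<\kappa$, satisfy \eqref{eq:simple}.
\end{thm}

\begin{proof}
Put $Q=V_{\leq a}\otimes V_{\leq b}^\vee(a-b)$. By Lemma~\ref{lem:loc}, $\Ext^s(S_a,S_b)=H^s(\cM,Q)$. Faithfully flat descent gives a spectral sequence
\[
E_1^{m,s}=H^s(U,f^*Q\otimes\cA^{\otimes m})_0\Longrightarrow H^{m+s}(\cM,Q),\qquad m\geq0.
\]
On $\cM$ we have $V=0$, and so $V_{\leq a}\simeq V_{>a}[-1]$. Thus $Q$ is built on $\cM$ from the cells
\[
\cO\bigl((a-\|I\|)+(\|J\|-b)\bigr)\,[\#I-1-\#J],\qquad\|I\|>a,\quad\|J\|\leq b .
\]
Every twist here is negative, and every shift is at most $n-1$. Proposition~\ref{prop:good} now shows that $E_1^{m,s}=0$ for $s<0$. So $H^s(\cM,Q)=0$ for $s<0$, and $H^0(\cM,Q)$ injects into $H^0(U,f^*Q)_0$.

The complex $Q$ is also built from the objects $V_{\leq a}(a-c)[-\#J]$, where $\|J\|\leq b$ and $c=b-\|J\|$. By Lemma~\ref{lem:dual}, such an object contributes to $H^0(U,f^*Q)_0$ only if $J=\emptyset$ and $a=b$, and it then contributes at most $\Fp$. Finally $S_a\neq0$ by the same lemma, so its identity map is nonzero.
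\end{proof}

We can now prove the criterion.

\begin{thm}\label{thm:main}
Let $X$ be $K(n)$-local, and suppose that $E_2^{s,t}(X)$ is finitely generated over $\Zp$ for all $s$ and $0\leq t<2\kappa$.
\begin{enumerate}
\item The numbers $b_{s,a}=\dim\beta_a^s(\overline{\bX})$ are finite, and $j(X)$ has a resolution with terms
\[
F^s=\bigvee_{0\leq a<\kappa}(\Sigma^{2a}B)^{\vee b_{s,a}},\qquad s\geq-n-1 .
\]
\item If $X$ is dualizable and $p-1\nmid n$, this resolution is finite, and $F^s=0$ for $s>n^2$.
\item If $X$ is dualizable and $E_*X$ is even, then $H^s(\G,E_tX)\cong H^s(\pi_tF^\bullet)$ for all $t\geq0$.
\item $X\in\Thick(T)$ and $\tau_{\geq0}X\in\Thick(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:X}(2), the group $H^{s,w}(\overline{\bX})$ is finite for $0\leq w<\kappa$ and is zero for $s<-2$. By \eqref{eq:bound}, the $b_{s,a}$ are finite and vanish for $s<-n-1$. Corollary~\ref{cor:tower} gives a tower $\bX_s$ with terms $\bF^s$. Evaluating it at filtration level $0$ and using \eqref{eq:level} proves (1).

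Under the hypothesis of (2), $H^s(\G,E_tX)=0$ for $s>n^2$. So $b_{s,a}=0$ for $s>n^2$ by \eqref{eq:bound}, and $\bX_{n^2+1}=0$.

For (3), both sides vanish when $t$ is odd. Let $t=2w\geq0$. By \eqref{eq:level}, $H^{k,w}(\bF^s/\tau)$ is $\pi_tF^s$ for $k=0$ and is zero otherwise. We also have $H^{k,w}(\bX_s/\tau)=0$ for $k<s$. So the spectral sequence of the tower modulo $\tau$ converges and is concentrated on one line. It gives $H^s(\pi_tF^\bullet)=H^{s,w}(\bX/\tau)=H^s(\G,E_tX)$.

For (4), choose $N$ as in Lemma~\ref{lem:X}(1). By Lemma~\ref{lem:X}(3) and \eqref{eq:bound}, we have $\beta^s(\overline{\bX}_{(N)}(k))=0$ for $s>N$ and all $k$. Proposition~\ref{prop:lift} shows that $\hom(\bX_{N+1},\bX_{(N)})$ is $1$-connective. Hence $\bX\to\bX_{(N)}$ factors through the cofiber $\bX/\bX_{N+1}$, which is a finite extension of shifts of the $\bT(-a)$. After realization, $X$ is a retract of $|\bX/\bX_{N+1}|$, and so $X\in\Thick(T)$.

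It remains to pass to connective covers. The class $\Thick(B)$ contains $B/(v_1,\dots,v_n)=H\Zp$. So it contains every $p$-complete spectrum of finite type with only finitely many nonzero homotopy groups. On spectra of finite type, $\tau_{\geq0}$ preserves shifts and cofiber sequences up to errors of this kind. Therefore the $p$-complete spectra $Y$ of finite type with $\tau_{\geq0}Y\in\Thick(B)$ form a thick subcategory. It contains $T$, and hence $X$.
\end{proof}

\section{Examples}\label{sec:examples}

To apply Theorem~\ref{thm:main} to the sphere, we use the coefficient theorem of \cite[Section~1.2]{OAI1}. It states that for every $p$ and $n$, the cohomology of the Morava stabilizer group with coefficients in $E_t/p$ is finite in each cohomological degree and for each $t$. The same then holds for its finite extension $\G$.

\begin{thm}\label{thm:sphere}
For all $p$ and $n$ and every finite spectrum $Z$, we have $\tau_{\geq0}L_{K(n)}Z\in\Thick(B)$. The spectrum $j_n$ has a resolution by finite wedges $F^s$, $s\geq1-n$, of the spectra $\Sigma^{2a}B$ with $0\leq a<\kappa$, and $H^s(\G,E_t)\cong H^s(\pi_tF^\bullet)$ for $t\geq0$. If $p-1\nmid n$, the resolution is finite and $F^s=0$ for $s>n^2$.
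\end{thm}

\begin{proof}
The group $H^s(\G,E_t)$ is derived $p$-complete, and its reduction modulo $p$ embeds in the finite group $H^s(\G,E_t/p)$. So it is finitely generated, and Theorem~\ref{thm:main} applies to $X=L_{K(n)}S^0$. Here $H^{s,w}(\overline{\bX})=H^s(\G,E_{2w}/p)$ vanishes for $s<0$. So $b_{s,a}=0$ for $s<1-n$ by \eqref{eq:bound}. Finally $L_{K(n)}Z\in\Thick(X)\subset\Thick(T)$, and the last paragraph of the proof of Theorem~\ref{thm:main} applies.
\end{proof}

For the sphere, $\beta^*_a(\overline{\bX})$ is the hypercohomology of $\G$ with coefficients in the degree $2a$ part of the complex $E_*/p\otimes_{BP_*/p}V_{\leq a}$. In the first two heights we can read it off.

\begin{enumerate}
\item Let $n=1$ and let $p$ be odd. Then $\kappa=p-1$ and $V_{\leq a}=\cO$. For $0\leq a<\kappa$, the group $H^s(\Zp^\times,E_{2a}/p)$ is nonzero only for $a=0$ and $s=0,1$, where it is $\Fp$. We recover the classical fiber sequence $j_1\to B\to B$.

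\item Let $n=2$ and $p\geq5$, and put $q=2p-2$. Only $a=(p-1)m$ with $0\leq m\leq p+1$ can contribute. We use two facts from the calculations of Ravenel and of Shimomura and Yabe \cite{Rav, SY}, as tabulated in \cite[Section~4]{Li}. First,
\[
H^*(\G,E_*/(p,v_1))=\Fp[v_2^{\pm1}]\otimes\Lambda(\zeta)\otimes\Fp\{1,h_0,h_1,g_0,g_1,h_0g_1\},
\]
where $\zeta,h_0,h_1,g_0,g_1$ have bidegrees $(1,0)$, $(1,q)$, $(1,-q)$, $(2,q)$, $(2,-q)$. Second, $H^*(\G,E_{-q}/p)=0$, so that $H^*(\G,E_0/p)\cong H^*(\G,E_0/(p,v_1))$.

For $m=0$ we get one class in each of the degrees $0,1,3,4$. For $1\leq m\leq p$ we have $V_{\leq a}=\cO/v_1$. This gives classes in degrees $1,2,2,3$ when $m=1$ or $m=p$, and nothing otherwise. For $m=p+1$, the complex $V_{\leq a}$ is the cofiber of $v_2\colon\cO(-a)\to\cO/v_1$. By the second fact, this map is an isomorphism on cohomology in weight $a$, so there is no contribution. Put $P=\Sigma^qB\vee\Sigma^{pq}B$. Then $j_2$ has a resolution
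\[
j_2\longrightarrow B\longrightarrow B\vee P\longrightarrow P\vee P\longrightarrow P\vee B\longrightarrow B
\]
by twelve copies of $BP\langle2\rangle$.
\end{enumerate}

We turn to invertible spectra. The next result does not use \cite{OAI1}.

\begin{thm}\label{thm:pic}
Let $p$ be odd with $2p-2>n^2$, and let $X$ be an invertible $K(n)$-local spectrum. The following are equivalent.
\begin{enumerate}
\item $X$ is of finite type.
\item $\tau_{\geq0}X\in\Thick(B)$.
\item $X\in\Thick(T)$.
\end{enumerate}
When they hold, $j(X)$ has a finite resolution by finite wedges of suspensions of $B$.
\end{thm}

\begin{proof}
The hypothesis implies that $p-1\nmid n$, so $E_2^{s,t}(X)=0$ for $s>n^2$. The $E_*$-module $E_*X$ is free of rank one. The action of the central subgroup $\mu_{p-1}\subset\G$ therefore forces $E_2^{s,t}(X)$ into one residue class of $t$ modulo $2p-2$. So the descent spectral sequence collapses, and $E_2^{s,t}(X)$ is a subquotient of $\pi_{t-s}X$.

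If (1) or (2) holds, then $\pi_kX$ is finitely generated for $k\geq0$. Hence $\Sigma^{-n^2}X$ satisfies the hypothesis of Theorem~\ref{thm:main}, which gives (3). The last paragraph of the proof of that theorem shows that (3) implies (1) and (2). Given (1), parts (1) and (2) of Theorem~\ref{thm:main} apply to $X$ itself.
\end{proof}

At height $2$ and $p\geq5$, Li proves that an even invertible spectrum $X$ is of finite type exactly when the digits of its weight $e(X)$ are eventually all zero or eventually all nonzero \cite[Theorem~4.22]{Li}. By Theorem~\ref{thm:pic}, this condition also decides whether $\tau_{\geq0}X$ is finitely built from $BP\langle2\rangle$. In particular uncountably many invertible spectra have finite resolutions, among them the Gross--Hopkins dual of the sphere.

Our last application is to the $E(n)$-local sphere.

\begin{cor}\label{cor:Ln}
If $p>n+1$, then $\tau_{\geq0}(L_nZ)^\wedge_p\in\Thick(B)$ for every finite spectrum $Z$.
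\end{cor}

\begin{proof}
For $p>h+1$, the spectrum $L_{h-1}L_{K(h)}S^0$ has a finite filtration whose cofibers are suspensions of the spectra $L_i(S^0)^\wedge_p$ with $i<h$ \cite{OAI3}. By the chromatic fracture square and induction, $(L_nS^0)^\wedge_p$ lies in the thick subcategory generated by the $L_{K(h)}S^0$ with $1\leq h\leq n$. Each of these is of finite type. By Theorem~\ref{thm:sphere} at height $h$, its connective cover lies in $\Thick(B/(v_{h+1},\dots,v_n))\subset\Thick(B)$. We conclude as in Theorem~\ref{thm:main}(4).
\end{proof}

\begin{rem}
Theorem~\ref{thm:sphere} takes the finiteness theorem of \cite{OAI1} as an input and does not reprove it. For $n\geq3$ we have not computed the numbers $b_{s,a}$. They depend only on internal degrees below $2\kappa$, and the count at height $2$ suggests asking whether their sum equals the rank of $H^*(\G,E_*/(p,v_1,\dots,v_{n-1}))$ over $\Fp[v_n^{\pm1}]$ for large $p$. We have also not proved Theorem~\ref{thm:pic} at small primes, where differentials might cancel an infinitely generated part of the $E_2$-term.
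\end{rem}

\end{document}
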